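\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\cO}{{\cal O}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\vev}[1]{\Big\langle #1\Big\rangle}
\newcommand{\dd}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{All Genus Correlators in the Simplest Gauge-String Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact relation between the connected correlators $\langle\prod_i\Tr M^{k_i}\rangle$ of the Gaussian matrix model and the stationary correlators of the A-model topological string on $\PP$. It holds at every genus and for arbitrary powers $k_i$, and writes the correlators of either theory as explicit finite linear combinations of those of the other. The two formulae are the extreme coefficients of one identity, which also allows for an external source. We further extend the planar contact term relation of Gopakumar and Pius to any number of odd operators, and to genus one.
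\end{abstract}

\section{Introduction}

The Gaussian Hermitian matrix integral was proposed in \cite{G} to be dual to the A-model topological string on $\PP$. Both theories are solvable, so one can ask for the exact relation between their correlators. The planar two point functions suggest the dictionary
\begin{equation}\label{dict}
\Tr M^k\ \leftrightarrow\ V_k\equiv k\,\sigma_{k-1},
\end{equation}
where $\sigma_b$ is the $b$-th gravitational descendant of the K\"ahler class $Q$. Higher correlators do not agree under this dictionary.

Gopakumar and Pius \cite{GP} found how a large class of them are related. Normalise the operators as
\begin{equation}\label{norm}
\ts_b=\binom{b}{\lfloor b/2\rfloor}^{-1}\sigma_b,\qquad
\cO_{b+1}=\binom{b}{\lfloor b/2\rfloor}^{-1}\frac{\Tr M^{b+1}}{b+1}.
\end{equation}
With a subscript denoting the genus, their result is
\begin{equation}\label{GPrel}
\vev{V_kV_l\prod_{i=1}^n\ts_{2k_i}}_0=\sum_{\pi}\vev{\Tr M^k\,\Tr M^l\prod_{I\in\pi}\cO_{2k_I}}_0,\qquad k_I=\sum_{i\in I}k_i .
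\end{equation}
The sum is over set partitions of $\{1,\dots,n\}$ and was interpreted as a sum over contact terms. This relation is confined to genus zero and to at most two odd powers of $M$. Removing these two restrictions was left open in \cite{GP}.

Several other links between the theories are known. The dictionary for planar three point functions was enlarged in \cite{KN}. By a theorem of Dubrovin \cite{Du}, proved directly by Yang \cite{Y}, the two free energies at genus $g\geq1$ are the same function of jet variables, evaluated on two different solutions of the dispersionless Toda hierarchy. The string correlators obey topological recursion on the Gaussian curve $x=z+1/z$, but with $y=\ln z$ \cite{NS,DOSS}, and they are generated by non-Gaussian matrix integrals \cite{EY,Ey,Al,BR}. In the other direction, Giacchetto, Gopakumar and Mazenc \cite{GGM} have given an all genus dual of any one matrix model. That dual is a different worldsheet theory, a B-twisted Landau--Ginzburg model. Descriptions based on Belyi maps are developed in \cite{KR,GM,GKKMS}. To our knowledge, none of these works gives an explicit all genus formula for the Gaussian correlators in terms of the descendant correlators of $\PP$, or the reverse.

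We give both. Let $n\geq2$, let $g\geq 0$ and $k_1,\dots,k_n\geq1$ be arbitrary, and put
\begin{equation}
K=\sum_ik_i,\qquad \chi=2g-2+n .
\end{equation}
For even $K$, a genus $g$ Feynman diagram has $E=K/2$ edges and $F=E-\chi$ faces. Our first formula is
\begin{equation}\label{I}
\vev{\prod_{i=1}^n\Tr M^{k_i}}_g=\sum_{m=0}^{\chi}\frac{(-1)^m}{m!}\sum_{\substack{|\mu|=E-m\\ \ell(\mu)=F}}\vev{P^m\prod_{i=1}^nV_{k_i}\,\Big|\,\mu}_g .
\end{equation}
Here $P$ is the puncture operator, and the nonempty partition $\mu$, with $\ell(\mu)$ parts, prescribes the branching of the worldsheet over one point of $\PP$. The dictionary is exactly \eqref{dict} and the genus is the same on both sides. The number of faces has become the number of preimages of that point. The branching condition can also be traded for at most $\chi$ ordinary vertex operators, see \eqref{Iabs}.

The converse formula, for maps of degree $d=(K-\chi)/2\geq1$, is
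\begin{equation}\label{II}
\vev{\prod_{i=1}^nV_{k_i}}_{g,d}=[N^d]\sum_{m=0}^{\chi}\frac1{m!}\sum_{\substack{r_1+\dots+r_m=\chi\\ r_j\geq1}}\vev{\prod_{i=1}^n\Tr M^{k_i}\prod_{j=1}^m\Tr u_{r_j}(M)}_{conn}.
\end{equation}
The right side is a Gaussian correlator of $N\times N$ matrices, and $[N^d]$ extracts a coefficient. The polynomials $u_r$ are given in closed form in \eqref{ur}. The first two are
\begin{equation}
u_1=\tfrac16M^3-NM,\qquad u_2=-\tfrac1{12}M^4+\tfrac12NM^2 .
\end{equation}
The number of terms in \eqref{II} depends on $g$ and $n$ but not on the $k_i$.

We also extend \eqref{GPrel} in its original form. We construct single trace contact operators $\cC_I$, depending only on the levels $b_i$ with $i\in I$, such that for all $k,l,b_i\geq1$
\begin{align}
\vev{V_kV_l\prod_{i=1}^n\ts_{b_i}}_0&=\sum_\pi\vev{\Tr M^k\,\Tr M^l\prod_{I\in\pi}\cC_I}_0,\label{III0}\\
\vev{\prod_{i=1}^n\ts_{b_i}}_1&=\sum_\pi\vev{\prod_{I\in\pi}\cC_I}_1+\frac1{24}\vev{P^2\prod_{i=1}^n\ts_{b_i}}_0 .\label{III1}
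\end{align}
When all the $b_i$ are even, \eqref{III0} reduces to \eqref{GPrel}.

To prove \eqref{I} and \eqref{II} we deform the Gaussian potential by Stirling's series, with a parameter $\e$. We show that the deformed genus $g$ correlator is a polynomial in $\e$ of degree at most $\chi$. Its constant term is the Gaussian correlator and its $\e^\chi$ coefficient is the string correlator.

The deformed model is a form of the Charlier ensemble, and the use of this ensemble is not new. Johansson \cite{J} showed that it has both the Gaussian ensemble and the Plancherel measure as limits (see also \cite{ITW,Ku} for unequal weights). Bertola and Ruzza \cite{BR} related a scaling limit of it to the stationary theory of $\PP$. Gamma function potentials for sums over partitions appear in \cite{Ey,NS}. Our geometric input is the correspondence of Okounkov and Pandharipande \cite{OP}. What we add is the term by term identification of the whole Gaussian perturbation series with string correlators, which replaces the two limits by finite identities.

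Sections 2 and 3 collect what we need on the matrix and string sides. Section 4 derives the relations and works out examples, and Section 5 discusses what remains open. Appendix A evaluates the deformed integral. Appendix B proves \eqref{III0} and \eqref{III1}.

\section{Matrix Correlators}

We use the weight $e^{-\frac12\Tr M^2}$ on $N\times N$ Hermitian matrices. The genus $g$ correlators are defined by
\begin{equation}\label{genus}
\vev{\prod_{i=1}^n\Tr M^{k_i}}_{conn}=\sum_{g\geq0}N^{K/2-\chi}\vev{\prod_{i=1}^n\Tr M^{k_i}}_g
\end{equation}
and are extended multilinearly.

Let $B_j(x)$ be the Bernoulli polynomials and consider the formal series
\begin{equation}\label{Phi}
\Phi_a(x)=\sum_{j\geq1}\frac{(-1)^{j+1}}{j(j+1)\,a^j}\,B_{j+1}(x+\half).
\end{equation}
This is the tail of Stirling's expansion of $\ln\Gamma(a+x+\frac12)$. Since $B_{j+1}(x+1)-B_{j+1}(x)=(j+1)x^j$, it obeys
\begin{equation}\label{diff}
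\Phi_a(x+1)-\Phi_a(x)=\ln\Big(1+\frac{x+\frac12}{a}\Big).
\end{equation}
Now put $a=\e^{-2}$ and define the potential
\begin{equation}\label{U}
U_\e(x)=\Phi_a(N+x/\e)=\half x^2-\sum_{r\geq1}\e^ru_r(x)+\text{const}.
\end{equation}
The expansion $B_j(x+\frac12)=\sum_h\binom j{2h}B_{2h}(\frac12)x^{j-2h}$ gives
\begin{equation}\label{ur}
u_r(x)=\sum_{\substack{h,l\geq0,\ p\geq1\\4h+2l+p=r+2}}(-1)^{l+p+1}\,\frac{(2h+l+p-2)!}{(2h)!\,l!\,p!}\,B_{2h}(\half)\,N^lx^p .
\end{equation}

We add a Hermitian source $Y$ and set
\begin{equation}\label{model}
\langle X\rangle^{\e,Y}=\frac{\int dM\,X(M)\,e^{-\Tr U_\e(M)+\Tr YM}}{\int dM\,e^{-\Tr U_\e(M)+\Tr YM}} .
\end{equation}
This is understood as a formal power series in $\e$. Each coefficient is a finite combination of Gaussian correlators, so no question of convergence arises.

The series can be summed exactly. Let $X(M)$ be a symmetric polynomial in the eigenvalues $x_1,\dots,x_N$, and let $A=a\,e^{\e Y}$. We show in Appendix A that
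\begin{equation}\label{sum}
\langle X\rangle^{\e,Y}=e^{-\Tr A}\sum_{\lambda}\frac{\dim\lambda}{|\lambda|!}\,s_\lambda(A)\;X\Big|_{x_i=\e(\lambda_i-i+\frac12-a)} .
\end{equation}
The sum is over partitions with at most $N$ rows, $s_\lambda$ is the Schur function, and $\dim\lambda$ is the dimension of the representation of the symmetric group. The right side is first computed as a power series in the eigenvalues of $A$. It turns out to be a polynomial, and one then substitutes $A=ae^{\e Y}$.

For the contact terms we will also need the standard one cut solution at genus zero and one. For a polynomial $f$ let
\begin{equation}
\Lambda=z+v+R/z,\qquad\theta[f]=[z^0]f(\Lambda),\qquad\phi[f]=[z^{-1}]f(\Lambda),
\end{equation}
and let $\Omega_{kl}(v,R)=\sum_{j\geq1}j\,([z^j]\Lambda^k)([z^{-j}]\Lambda^l)$. These are polynomials in $v$ and $R$. Write $e_b(x)=x^b/\binom b{\lfloor b/2\rfloor}$. Given $f=\sum_bs_be_b$ with formal couplings $s_b$, let $\dd{X}_g=\langle X\exp\sum_bs_b\cO_{b+1}\rangle_g$. Let $(v,R)=(0,1)+O(s)$ be the unique solution of
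\begin{equation}\label{meq}
v=\theta[f],\qquad R=1+\phi[f].
\end{equation}
Then \cite{BIPZ,ACKM,Y}
\begin{equation}\label{mlow}
\begin{split}
\dd{\Tr M^k\,\Tr M^l}_0&=\Omega_{kl}(v,R),\\
\dd{1}_1&=-\frac1{24}\ln\Big(R^2\big[(1-\theta[f'])^2-\phi[f']^2/R\big]\Big).
\end{split}
\end{equation}
Here $\dd1_1$ is the genus one free energy, normalised to vanish at $s=0$.

\section{String Correlators}

The string correlators are connected Gromov--Witten invariants. As in \cite{GP} we take $\sigma_b=b!\,\tau_b(Q)$, so that $V_k=k!\,\tau_{k-1}(Q)$. We write $\langle X\rangle_{g,d}$ for the invariants of $\PP$. We write $\langle X|\mu\rangle_g$ for the invariants relative to one point, with degree $|\mu|\geq 1$, branching profile $\mu$ and unlabelled preimages. An omitted genus or degree is summed over.

We use three facts from \cite{OP}. The first is the selection rule: $\langle P^m\prod_{i=1}^nV_{k_i}|\mu\rangle_g$ vanishes unless
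\begin{equation}\label{sel}
K=\chi+m+|\mu|+\ell(\mu).
\end{equation}
The second is the puncture equation. Let $D$ be the derivation with $DV_k=kV_{k-1}$ and $V_0=0$. For a product $X$ of $V$'s,
\begin{equation}\label{punct}
\langle P^mX|\mu\rangle_g=\langle D^mX|\mu\rangle_g .
\end{equation}
The third is the Gromov--Witten/Hurwitz correspondence (eq.~(3.1) of \cite{OP}, with one of the two profiles trivial). In terms of
\[
p_k(\lambda)=\sum_i\big[(\lambda_i-i+\half)^k-(-i+\half)^k\big],
\]
it is the following identity of symmetric functions of $A$:
\begin{equation}\label{GWH}
\sum_{\mu\neq\emptyset}\vev{e^{\sum_kt_kV_k}\,\Big|\,\mu}\prod_j\Tr A^{\mu_j}=\ln\sum_\lambda\frac{\dim\lambda}{|\lambda|!}\,s_\lambda(A)\,e^{\sum_kt_kp_k(\lambda)} .
\end{equation}
In \cite{OP} a constant $(1-2^{-k})\zeta(-k)$ is added to $p_k$. It contributes only the degree zero term of the logarithm, which we have dropped on both sides. The correspondence also says that trivial branching gives back the ordinary theory: $\langle X|1^d\rangle_g=\langle X\rangle_{g,d}$ for a product $X$ of $V$'s.

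The sum over profiles with a given number of parts can be written with ordinary correlators. Specialise $\Tr A^j\to q^jw^{j-1}$ in \eqref{GWH}. The hook content formula gives
\[
s_\lambda(A)\to q^{|\lambda|}\,\frac{\dim\lambda}{|\lambda|!}\prod_{(i,j)\in\lambda}\big(1+w(j-i)\big).
\]
By \eqref{diff}, the logarithm of the product telescopes along each row to
\[
\sum_i\big[\Phi_{1/w}(\lambda_i-i+\half)-\Phi_{1/w}(-i+\half)\big].
\]
This is linear in the $p_k(\lambda)$, so it amounts to a shift of the couplings $t_k$ of the theory at $w=0$, which is the ordinary theory. Therefore
\begin{equation}\label{trade}
\sum_{|\mu|=d}w^{d-\ell(\mu)}\langle X|\mu\rangle=\vev{X\exp\sum_{j\geq1}w^jW_j}_d ,
\end{equation}
where
\begin{equation}
W_j=\frac{(-1)^{j+1}}{j(j+1)}\sum_{0\leq2h\leq j}\binom{j+1}{2h}B_{2h}(\half)\,V_{j+1-2h}.
\end{equation}
For instance $W_1=\frac12V_2$ and $W_2=-\frac16V_3+\frac1{24}V_1$.

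Finally we quote the solution at genus zero and one \cite{DW,EY,DZ}. Given $f=\sum_bs_be_b$, now let $\dd X_g=\langle X\exp\sum_bs_b\ts_b\rangle_g$. The series $v=\dd{PQ}_0$ and $R=\exp\dd{P^2}_0$ solve
\begin{equation}\label{seq}
v=\phi[f],\qquad R=e^{\theta[f]},
\end{equation}
and
\begin{equation}\label{slow}
\begin{split}
\dd{V_kV_l}_0&=\Omega_{kl}(v,R),\\
\dd1_1&=-\frac1{24}\ln\Big(R\big[(1-\phi[f'])^2-R\,\theta[f']^2\big]\Big).
\end{split}
\end{equation}
The last expression is usually written as $\frac1{24}\ln(v_t^2-e^uu_t^2)-\frac u{24}$, where $u=\ln R$ and $t$ is the coupling of $P$. That coupling changes the first equation of \eqref{seq} to $v=t+\phi[f]$. Differentiating in $t$ shows that $v_t^2-e^uu_t^2$ is the inverse of the square bracket in \eqref{slow}.

\section{Comparison}

\subsection{The exact relation}

The same weight on partitions occurs in \eqref{sum} and \eqref{GWH}. By \eqref{sum}, connected matrix correlators are cumulants for this weight. By \eqref{GWH}, the cumulant of $p_{k_1},\dots,p_{k_n}$ is $\sum_\mu\langle\prod_iV_{k_i}|\mu\rangle\prod_j\Tr A^{\mu_j}$. The substitution in \eqref{sum} sends
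\begin{equation}
\Tr M^k\ \to\ \e^k\sum_{j=1}^k\binom kj(-a)^{k-j}p_j(\lambda)+\e^k\sum_{i=1}^N(\half-i-a)^k .
\end{equation}
The first term corresponds to $\e^ke^{-aD}V_k$. The second is a constant, and affects only the first cumulant. Cumulants are multilinear and $e^{-aD}$ respects products. Using \eqref{punct} and $A=\e^{-2}e^{\e Y}$, we obtain for all $n\geq1$
\begin{equation}\label{master}
\boxed{\begin{aligned}
\vev{\prod_{i=1}^n\Tr M^{k_i}}^{\e,Y}_{conn}={}&\sum_{g,m,\mu}\frac{(-1)^m}{m!}\,\e^{K-2m-2|\mu|}\vev{P^m\prod_{i=1}^nV_{k_i}\,\Big|\,\mu}_g\prod_j\Tr e^{\e\mu_jY}\\
&+\delta_{n,1}\,\e^K\sum_{i=1}^N\big(\half-i-\e^{-2}\big)^K .
\end{aligned}}
\end{equation}
The sum is finite by \eqref{sel}.

The $\e^0$ term of \eqref{master} expresses $\langle\prod_i\Tr(M+Y)^{k_i}\rangle_{conn}$, the Gaussian correlator with a source, through string correlators. Conversely, the left side of \eqref{master} determines each relative correlator separately. Indeed, for indeterminate $Y$, the quantities $\e$ and $e^{\e y_i}$ built from its eigenvalues are algebraically independent. For $N\geq K$ the products $\prod_j\Tr A^{\mu_j}$ that occur are linearly independent.

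\subsection{General correlators}

Take $Y=0$ and $n\geq2$. The term $(g,m,\mu)$ in \eqref{master} is then proportional to $\e^rN^{\ell(\mu)}$, with $r=K-2m-2|\mu|$. The selection rule gives
\begin{equation}\label{count}
\ell(\mu)=\frac{K+r}2-\chi,\qquad\chi-r=m+\big(|\mu|-\ell(\mu)\big).
\end{equation}
At each order in $\e$ both sides of \eqref{master} are polynomials in $N$, so we may compare coefficients. By the first relation in \eqref{count}, a given monomial in $\e$ and $N$ comes from a single genus. Thus
\begin{equation}\label{poly}
\vev{\prod_{i=1}^n\Tr M^{k_i}}^{\e,0}_{conn}=\sum_g\sum_r\e^rN^{(K+r)/2-\chi}\,C_{g,r},
\end{equation}
where $r\equiv K$ mod $2$ and
\begin{equation}\label{Cgr}
C_{g,r}=\sum_{m\geq0}\frac{(-1)^m}{m!}\sum_{\substack{|\mu|=(K-r)/2-m\\ \ell(\mu)=(K+r)/2-\chi}}\vev{P^m\prod_{i=1}^nV_{k_i}\,\Big|\,\mu}_g .
\end{equation}

The left side of \eqref{poly} has no negative powers of $\e$. Hence $C_{g,r}=0$ for $r<0$, which is a family of linear relations among relative invariants. The second relation in \eqref{count} shows that $C_{g,r}=0$ for $r>\chi$. So the perturbation series at genus $g$ stops at order $\e^\chi$. Its two ends give our two formulae.

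At $r=0$ the left side of \eqref{poly} is the Gaussian correlator \eqref{genus}, and $m\leq\chi$ by \eqref{count}. This proves \eqref{I}. For $F\geq1$, equations \eqref{punct} and \eqref{trade} turn it into a formula in the ordinary theory of $\PP$:
\begin{equation}\label{Iabs}
\vev{\prod_{i=1}^n\Tr M^{k_i}}_g=\sum_{m=0}^\chi\frac{(-1)^m}{m!}\,[w^{\chi-m}]\vev{\Big(D^m\prod_{i=1}^nV_{k_i}\Big)\,e^{\sum_jw^jW_j}}_{d=E-m}.
\end{equation}

At $r=\chi$, the second relation in \eqref{count} forces $m=0$ and $\mu=(1^d)$. So $C_{g,\chi}=\langle\prod_iV_{k_i}\rangle_{g,d}$, and it multiplies $\e^\chi N^d$. By \eqref{U}, the left side of \eqref{poly} is
\[
\vev{\prod_i\Tr M^{k_i}\,\exp\sum_{r\geq1}\e^r\,\Tr u_r(M)}_{conn}.
\]
Taking its coefficient of $\e^\chi N^d$ proves \eqref{II}.

Only genera up to $g$ enter the right sides of \eqref{II} and \eqref{Iabs}. Counting powers of $N$ in the first case, and using the selection rule in the second, shows that each factor $B_{2h}(\frac12)$ lowers the genus by $h$. The restriction $n\geq2$ loses nothing in positive degree, since $\langle\Tr M^2\,\Tr M^k\rangle_g=k\langle\Tr M^k\rangle_g$ and $\langle V_1V_k\rangle_{g,d}=d\langle V_k\rangle_{g,d}$.

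\subsection{Two and three point functions}

For $g=0$ and $n=2$ we have $\chi=0$. Both formulae then reduce to the equality of planar two point functions found in \cite{G,GP}.

For planar three point functions, \eqref{II} has one extra operator, $\Tr u_1=\cO_3-N\cO_1$. Tutte's formula \cite{T,GP} gives $\langle\cO_{2k_1}\cO_{2k_2}\cO_{2k_3+1}\cO_{2j+1}\rangle_0=d+j$, where $d=k_1+k_2+k_3$. Hence
\begin{equation}
\langle\ts_{2k_1-1}\ts_{2k_2-1}\ts_{2k_3}\rangle_0=\langle\cO_{2k_1}\cO_{2k_2}\cO_{2k_3+1}(\cO_3-\cO_1)\rangle_0=(d+1)-d=1 .
\end{equation}
This agrees with \cite{GP}, and all three operators now obey the same dictionary \eqref{dict}.

At genus one, consider $\langle\Tr M^3\,\Tr M^3\rangle_{conn}=12N^3+3N$. Here $E=3$ and $F=1$. Evaluating the right side of \eqref{I} with \eqref{GWH} gives
\begin{equation}
\langle V_3^2|3\rangle_1-\langle PV_3^2|2\rangle_1+\half\langle P^2V_3^2|1\rangle_1=\frac{45}2-21+\frac32=3 .
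\end{equation}
In the other direction, \eqref{II} gives
\begin{equation}
\begin{split}
\langle V_1V_3\rangle_{1,1}&=-\frac1{12}\langle\Tr M\,\Tr M^3\,\Tr M^4\rangle_1+\frac1{72}\langle\Tr M\,(\Tr M^3)^3\rangle_1\\
&=-\frac{24}{12}+\frac{162}{72}=\frac14 .
\end{split}
\end{equation}
This is the known value $\langle\tau_0(Q)\tau_2(Q)\rangle_{1,1}=\frac1{24}$.

\subsection{Contact terms}

At genus zero and one the extra operators can be replaced by contact terms. The two point functions in \eqref{mlow} and \eqref{slow} are the same function of $(v,R)$. We therefore look for matrix couplings $\hat f=\sum_{b\geq0}\hat s_be_b$ which produce the same $(v,R)$ as given string couplings $f=\sum_{b\geq1}s_be_b$. There are many choices. The following one works at genus one as well.

Solve $v=\phi[f](v,R)$ for $v=\bar v(R)$, leaving $R$ free. Require that, identically in $R$,
\begin{equation}\label{fhat}
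\theta[\hat f](\bar v,R)=\bar v,\qquad1+\phi[\hat f](\bar v,R)=e^{\theta[f](\bar v,R)} .
\end{equation}
We show in Appendix B that this determines $\hat f$ uniquely, order by order in $s$, and that \eqref{III0} and \eqref{III1} hold with
\begin{equation}\label{Cdef}
\cC_{b_1,\dots,b_r}=\frac{\partial^r}{\partial s_{b_1}\cdots\partial s_{b_r}}\sum_b\hat s_b\,\cO_{b+1}\Big|_{s=0}.
\end{equation}
For even levels one finds $\cC_{2k_1,\dots,2k_r}=\cO_{2(k_1+\dots+k_r)}$, which is the rule of \cite{GP}. The first new cases are
\begin{equation}\label{Cex}
\begin{split}
\cC_{2k-1}&=\cO_{2k+1},\\
\cC_{2k-1,2l}&=l\,(\cO_{2k+2l+1}-\cO_{2k+2l-1}),\\
\cC_{2k-1,2l-1}&=(k+l)(\cO_{2k+2l-2}-\cO_{2k+2l}).
\end{split}
\end{equation}
For example, \eqref{III1} gives
\begin{equation}
\langle\ts_1\ts_3\rangle_1=\langle\cO_3\cO_5\rangle_1+3\langle\cO_4-\cO_6\rangle_1+\frac1{24}\langle P^2\ts_1\ts_3\rangle_0=\frac13-\frac14+\frac18=\frac5{24},
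\end{equation}
in agreement with \eqref{GWH}.

This construction also shows why two operators in \eqref{GPrel} take no part in the contact terms. They select the function $\Omega_{kl}$, whereas the others move the point $(v,R)$ at which it is evaluated.

\section{Discussion}

The Gaussian correlator and the string correlator are the lowest and highest coefficients of one polynomial of degree at most $2g-2+n$. Either theory computes the whole polynomial. They coincide for planar two point functions because the polynomial is then a constant. Since \eqref{I} holds for all operators, it also gives an A-model expression for the correlators of any interacting one matrix model, order by order in its couplings.

Our all genus formulae involve extra insertions, and we have obtained a pure contact term form only up to genus one. The most obvious genus two analogue of \eqref{III1} is false. By the one point formula of \cite{OP}, the correlators $\langle\ts_{2k}\rangle_2$, $\langle P^2\ts_{2k}\rangle_1$ and $\langle P^4\ts_{2k}\rangle_0$ are polynomials in $k$ divisible by $k^2$. The Harer--Zagier formula \cite{HZ} gives
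\[
\langle\cO_{2k}\rangle_2=\frac{(k-1)(k-2)(k-3)(5k-2)}{1440},
\]
which is not a combination of them with constant coefficients. Corrections of another kind would be needed at genus two.

We have not identified matrix operators for the descendants of $P$, for which \cite{GP} suggested $\Tr(M^n\ln M)$, following \cite{EY}. Our derivation is also algebraic. It would be interesting to derive \eqref{I} directly on the moduli space of relative stable maps, and to compare it there with the integrand of \cite{GGM}.

\appendix

\section{Correlators in the Deformed Matrix Model}

We prove \eqref{sum}. All integrals are taken order by order in $\e$, with values in formal Laurent series in $\e$.

\subsection{One eigenvalue}

For real $y$ let $\omega_y(x)=e^{-U_\e(x)+yx}$. For a polynomial $H$ let
\begin{equation}
\cL_y[H]=\frac{\int dx\,H(\nu)\,\omega_y(x)}{\int dx\,\omega_y(x)},\qquad\nu=a+N-\half+x/\e .
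\end{equation}
The shift $x\to x+\e$ sends $\nu\to\nu+1$. By \eqref{diff} we have $U_\e(x+\e)-U_\e(x)=\ln\frac{\nu+1}a$, that is
\begin{equation}
(\nu+1)\,\omega_y(x+\e)=a\,e^{\e y}\,\omega_y(x).
\end{equation}
Each order of the integrand is a polynomial times a Gaussian, so total derivatives integrate to zero. The integral is therefore invariant under the shift, and
\begin{equation}
\cL_y[\nu H(\nu)]=a\,e^{\e y}\,\cL_y[H(\nu+1)].
\end{equation}
By induction,
\begin{equation}\label{poisson}
\cL_y[\nu(\nu-1)\cdots(\nu-r+1)]=(a\,e^{\e y})^r .
\end{equation}
These are the factorial moments of a Poisson variable. So $\cL_y[H]$ is the polynomial $e^{-c}\sum_{\nu\geq0}H(\nu)c^\nu/\nu!$, evaluated at $c=ae^{\e y}$.

\subsection{$N$ eigenvalues}

Suppose $Y$ has distinct eigenvalues $y_i$. Put $a_i=ae^{\e y_i}$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For a conjugation invariant function $G$, the Harish-Chandra--Itzykson--Zuber formula \cite{IZ} gives
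\[
\int dM\,G(M)\,e^{\Tr YM}=\frac{c_N}{\Delta(y)}\int\prod_idx_i\;G(x)\,\Delta(x)\,e^{\sum_ix_iy_i},
\]
with $c_N$ depending only on $N$. Apply this to the numerator and denominator of \eqref{model}. Since $\Delta(x)$ is proportional to $\Delta(\nu)$, we get
\begin{equation}\label{ratio}
\langle X\rangle^{\e,Y}=\frac{\cL[X\Delta(\nu)]}{\cL[\Delta(\nu)]},\qquad\cL=\cL_{y_1}\otimes\dots\otimes\cL_{y_N}.
\end{equation}
Write $\Delta(\nu)$ as a determinant of falling factorials. Then \eqref{poisson} gives $\cL[\Delta(\nu)]=\Delta(a_1,\dots,a_N)$. The numerator of \eqref{ratio} is an antisymmetric polynomial in the $a_i$, so the ratio is a symmetric polynomial.

To identify it, treat the $a_i$ as independent variables. The antisymmetry of $X\Delta(\nu)$ lets us order the $\nu_i$ in the Poisson sum:
\begin{equation}
\cL[X\Delta(\nu)]=e^{-\sum_ia_i}\sum_{\nu_1>\dots>\nu_N\geq0}X\,\frac{\Delta(\nu)}{\prod_i\nu_i!}\,\det\big(a_j^{\nu_i}\big).
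\end{equation}
Set $\nu_i=\lambda_i+N-i$, so that $x_i=\e(\lambda_i-i+\frac12-a)$. The formulae of Frobenius and Weyl,
\[
\frac{\Delta(\nu)}{\prod_i\nu_i!}=\frac{\dim\lambda}{|\lambda|!},\qquad\frac{\det(a_j^{\nu_i})}{\Delta(a_1,\dots,a_N)}=s_\lambda(A),
\]
now give \eqref{sum}. At each order in $\e$ both sides are polynomials in the $y_i$. The result therefore extends to all $Y$, including $Y=0$.

\section{Contact Terms at Genus Zero and One}

\subsection{The planar limit of the exact relation}

We first show how \eqref{seq}, and with it \eqref{GPrel}, arises from \eqref{poly}. The $g=0$ part of \eqref{poly} receives only planar diagrams and the $h=0$ terms of \eqref{ur}. At $N=1$ these terms sum to a potential with
\[
U'(x)=\e^{-1}\ln(1+\e^2+\e x).
\]
With further couplings $f$ turned on, \eqref{meq} becomes $\theta[U']=\theta[f]$ and $\phi[U']=1+\phi[f]$. Factorise
\[
1+\e^2+\e\Lambda=\rho\Big(1+\frac{\e z}\rho\Big)\Big(1+\frac{\e R}{\rho z}\Big),\qquad\rho+\frac{\e^2R}\rho=1+\e^2+\e v,
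\]
with $\rho=1+O(\e)$. Then $\theta[U']=\e^{-1}\ln\rho$ and $\phi[U']=R/\rho$. Eliminating $\rho$,
\begin{equation}
v=\frac{e^{\e\theta[f]}-1}\e+\e\,\phi[f],\qquad R=(1+\phi[f])\,e^{\e\theta[f]} .
\end{equation}
At $\e=0$ this is \eqref{meq}. By Section 4.2, the term of order $n$ in $f$ of the two point function has degree at most $n$ in $\e$, and its $\e^n$ coefficient is the string correlator. We extract these coefficients by replacing $f\to f/\e$ and setting $1/\e=0$. The result is \eqref{seq}. Thus the exponential in \eqref{seq}, which generates the contact terms, inverts the logarithm in $U'$.

\subsection{The contact operators}

We work with power series in finitely many $s_b$, $b\geq1$, whose coefficients are polynomials in $R$. The equation $v=\phi[f]$ has a unique solution $\bar v(R)=O(s)$, obtained by iteration. For any polynomial $H$, every term of $\phi[H]$ contains a factor $R$. Hence $\bar v(0)=0$. Since $\theta[f](0,0)=f(0)=0$, the series $e^{\theta[f](\bar v,R)}-1$ is also divisible by $R$.

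At $v=0$ we have
\[
(\theta,\phi)[e_{2k}]=(R^k,0),\qquad(\theta,\phi)[e_{2k-1}]=(0,R^k).
\]
So $H\mapsto(\theta[H],\phi[H])$ at $v=0$ is an isomorphism from $\mathbb Q[x]$ onto $\mathbb Q[R]\oplus R\,\mathbb Q[R]$. Replacing $v=0$ by $v=\bar v(R)$ changes this map by terms of order $s$ with values in the same space. It therefore remains invertible on power series in $s$. It follows that \eqref{fhat} has a unique solution $\hat f$, which vanishes at $s=0$ and is a polynomial in $x$ at each order in $s$.

The definitions of $\theta$ and $\phi$, together with the symmetry $z\to R/z$ of $\Lambda$, give
\begin{equation}\label{der}
\partial_v\theta[H]=\partial_R\phi[H]=\theta[H'],\qquad\partial_v\phi[H]=R\,\partial_R\theta[H]=\phi[H'].
\end{equation}
Put $S_+=\sum_ks_{2k}R^k$ and $S_-=\sum_ks_{2k-1}R^k$. Expanding \eqref{fhat} with the help of \eqref{der},
\begin{align*}
\sum_k\hat s_{2k}R^k&=S_-+(R-1)S_-S_+'+O(s^3),\\
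\sum_k\hat s_{2k-1}R^k&=S_++\half S_+^2+(1-R)S_-S_-'+O(s^3).
\end{align*}
This gives \eqref{Cex}. If $S_-=0$ then $\bar v=0$, and the exact solution is $\hat s_{2k}=0$ and $\sum_k\hat s_{2k-1}R^k=e^{S_+}-1$. This gives $\cC_{2k_1,\dots,2k_r}=\cO_{2(k_1+\dots+k_r)}$.

\subsection{Genus zero and genus one}

Let $(v,R)$ solve the string equations \eqref{seq}. Then $v=\bar v(R)$ and $R=e^{\theta[f]}$. By \eqref{fhat}, the same pair solves the matrix equations \eqref{meq} with couplings $\hat f$. The first lines of \eqref{mlow} and \eqref{slow} now give
\begin{equation}\label{gen0}
\dd{V_kV_l}_0^{\,f}=\dd{\Tr M^k\,\Tr M^l}_0^{\,\hat f}.
\end{equation}

For genus one, evaluate the following quantities at this common solution:
\[
\alpha=1-\phi[f'],\quad\gamma=\theta[f'],\quad\hat\alpha=1-\theta[\hat f'],\quad\hat\gamma=\phi[\hat f']/R,\quad\dot v=d\bar v/dR .
\]
Differentiate the identities $\bar v=\phi[f]$ and $\bar v=\theta[\hat f]$ with respect to $R$, using \eqref{der}. This gives
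\[
\gamma=\alpha\dot v,\qquad\hat\gamma=\hat\alpha\dot v .
\]
Next differentiate the second identity in \eqref{fhat}, and then use $e^{\theta[f]}=R$. This gives
\[
R\hat\gamma\dot v+1-\hat\alpha=R\gamma\dot v+1-\alpha,
\]
so that $(\hat\alpha-\alpha)(1-R\dot v^2)=0$. The second factor is invertible because $\dot v=O(s)$. Hence $\hat\alpha=\alpha$ and $\hat\gamma=\gamma$.

The square brackets in \eqref{mlow} and \eqref{slow} are $\hat\alpha^2-R\hat\gamma^2$ and $\alpha^2-R\gamma^2$, so they are equal. Therefore
\begin{equation}\label{gen1}
\dd1_1^{\,f}\big|_{\rm string}-\dd1_1^{\,\hat f}\big|_{\rm matrix}=\frac1{24}\ln R=\frac1{24}\dd{P^2}_0^{\,f}.
\end{equation}

Finally apply $\partial_{s_{b_1}}\cdots\partial_{s_{b_n}}$ at $s=0$ to \eqref{gen0} and \eqref{gen1}. By \eqref{Cdef}, this derivative turns $\exp\sum_b\hat s_b\cO_{b+1}$ into $\sum_\pi\prod_{I\in\pi}\cC_I$. This proves \eqref{III0} and \eqref{III1}.

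\end{document}
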